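\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\|{#1}\|}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\st}{st}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}

\title{Optimal expansion of polynomials and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite set $A\subseteq\Q$, we find a partition $A=B\cup C$ such that the $s$-fold multiplicative energy of $C$ and the $s$-fold additive energies of all polynomial images of $B$ have exponent at most $2s-(2s+1)/3+o(1)$. The same holds for the multiplicative energies of these images, monomials excepted. The saving $(2s+1)/3$ is best possible, and replaces a saving of order $\log s/\log\log s$ due to Mudgal. We also prove that
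\[ |A^{(s)}|+|\varphi_1(A)+\dots+\varphi_s(A)|\gg_{s,d,\eps}|A|^{s-\eps} \]
for non-constant $\varphi_i\in\Q[x]$ of degree at most $d$, together with the analogue for products. This contains the Erd\H{o}s--Szemer\'edi conjecture for every $s$. Our proofs rest on Vojta's truncated height inequality, a proof of which was recently announced.
\end{abstract}

\maketitle

\section{Introduction}

The sum-product phenomenon asserts that a finite set of integers cannot be highly structured under addition and under multiplication at once. Given a finite set $A$ and $s\in\N$, let $sA$ and $A^{(s)}$ be the sets of sums and of products of $s$ elements of $A$. The guiding problem is due to Erd\H{o}s and Szemer\'edi \cite{ES}.

\begin{Conjecture}\label{esc}
Let $s\in\N$ and $\eps>0$. Then $|sA|+|A^{(s)}|\gg_{s,\eps}|A|^{s-\eps}$ for all finite $A\subseteq\Z$.
\end{Conjecture}

Bourgain--Chang \cite{BC} were the first to obtain an exponent which tends to infinity with $s$, and P\'alv\"olgyi--Zhelezov \cite{PZ} reached the order $\log s/\log\log s$. Hanson, Roche-Newton and Zhelezov \cite{HRZ} obtained unbounded exponents with $(A+1)^{(s)}$ in place of $sA$.

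Balog--Wooley \cite{BW} introduced a version of the problem in terms of energies. For $\vec\varphi\in\Q[x]^{2s}$, let $E_{s,\vec\varphi}(A)$ and $M^*_{s,\vec\varphi}(A)$ count the $\vec a\in A^{2s}$ satisfying
\[ \sum_{i=1}^s\varphi_i(a_i)=\sum_{i=s+1}^{2s}\varphi_i(a_i)\quad\text{and}\quad \prod_{i=1}^s\varphi_i(a_i)=\prod_{i=s+1}^{2s}\varphi_i(a_i)\neq0 \]
respectively. Let $E_s(A)$ and $M_s(A)$ count the solutions of $a_1+\dots+a_s=a_{s+1}+\dots+a_{2s}$ and of $a_1\cdots a_s=a_{s+1}\cdots a_{2s}$. The main theorem of Mudgal \cite[Theorem 1.2]{Mu} partitions any finite $A\subseteq\Q$ as $B\cup C$ so that, for non-constant polynomials of degree at most $d$,
\[ E_{s,\vec\varphi}(B),\ M^*_{s,\vec\varphi}(B)\ll_{s,d}|B|^{2s-\eta_s}\quad\text{and}\quad M_s(C)\ll_{s,d}|C|^{2s-\eta_s}, \]
where $\eta_s\gg_d\log s/\log\log s$, and where the bound for $M^*_{s,\vec\varphi}$ requires $\varphi_i(0)\ne0$. In the other direction, there are arbitrarily large $A\subseteq\N$ such that
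\begin{equation}\label{bw}
E_s(A'),\ M_s(A')\gg_s|A|^{(4s-1)/3}
\end{equation}
for all $A'\subseteq A$ with $|A'|\ge|A|/2$, see \cite{BW} and \cite[\S1]{Mu}. Hence $\eta_s\le(2s+1)/3$, and the true order of $\eta_s$ was raised as a problem in \cite{Mu}.

Since then, Harrison--Mudgal--Schmidt \cite{HMS} have extended unbounded expansion for polynomial images to $\mathbb C$, in a qualitative form. Bloom--Sawin--Schildkraut--Zhelezov \cite{BSSZ} have shown that over $\R$ the exponent in Conjecture \ref{esc} is $O(\log s/\log\log s)$, and \cite{RSW} gives real counterexamples for shifted products. In fixed number fields, Zhang--Zeng--Wang \cite{ZZW} obtain nearly maximal sumsets for sets covered by few cosets of a group of rank $o(\log|A|/\log\log|A|)$.

Our main result shows that over $\Q$ the upper bound for $\eta_s$ is the truth.

\begin{theorem}\label{main}
Put $\eta_s=(2s+1)/3$. Every finite set $A\subseteq\Q$ has a partition $A=B\cup C$ such that for all $d,s\in\N$, all $\eps>0$ and all $\vec\varphi\in\Q[x]^{2s}$ with $1\le\deg\varphi_i\le d$, we have
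\[ E_{s,\vec\varphi}(B)\ll_{s,d,\eps}|B|^{2s-\eta_s+\eps}\quad\text{and}\quad M_s(C)\ll_{s,\eps}|C|^{2s-\eta_s+\eps}. \]
If no $\varphi_i$ is a monomial $cx^m$, then also
\[ M^*_{s,\vec\varphi}(B)\ll_{s,d,\eps}|B|^{2s-\eta_s+\eps}. \]
\end{theorem}

By \eqref{bw}, the value of $\eta_s$ is optimal for every $s$ and $d$. One partition serves all $s$ and $d$, and geometric progressions show that monomials have to be excluded. Vanishing products must be discarded as well, because $\vec\varphi$ is chosen after $B$ and may have a root in $B$. For a given $\vec\varphi$ with $\varphi_i(0)\ne0$, one can instead move the roots into $C$. When Theorem \ref{main} is inserted in the argument of \cite[\S9]{Mu}, the Sidon-type subsets of \cite[Theorem 1.4]{Mu} have size $\gg_{s,d}|A|^{1/6}$, with an exponent that no longer decays in $s$.

The Cauchy--Schwarz inequality turns Theorem \ref{main} into an expansion estimate with exponent $\eta_s-\eps$. A further argument gives the full exponent, and thus the optimal form of \cite[Corollary 1.3]{Mu}.

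\begin{theorem}\label{exp}
Let $d,s\in\N$ and $\eps>0$, and let $\varphi_1,\dots,\varphi_s\in\Q[x]$ satisfy $1\le\deg\varphi_i\le d$. Then every finite $A\subseteq\Q$ satisfies
\begin{equation}\label{exp1}
|A^{(s)}|+|\varphi_1(A)+\dots+\varphi_s(A)|\gg_{s,d,\eps}|A|^{s-\eps}.
\end{equation}
In particular, Conjecture \ref{esc} holds. If no $\varphi_i$ is a monomial, then also
\begin{equation}\label{exp2}
|A^{(s)}|+|\varphi_1(A)\cdots\varphi_s(A)|\gg_{s,d,\eps}|A|^{s-\eps}.
\end{equation}
\end{theorem}

Both theorems depend on one deep input, the truncated height inequality conjectured by Vojta \cite{Vo}. We need it only for rational points over $\Q$, and state it as Theorem \ref{vojta}. A proof with a Lean formalisation was announced in 2026 \cite{OAI}. We know it through the accounts in \cite{X2,X3} and have not checked it. A reader who prefers to treat Theorem \ref{vojta} as a conjecture should read Theorems \ref{main} and \ref{exp} as conditional on it. Our arguments use compactness and give no explicit constants.

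We now outline the paper. In \S2 we show that sets of extremal energy satisfy a Khintchine inequality at every place. This combines the observation behind Chang's lemma \cite{Ch} with the iteration of Hoffmann-J{\o}rgensen \cite{HJ}. In \S3 we deduce that the solutions of a unit equation have small multiplicative energy. The use of extremisers, and of the height inequality on fibre powers to control logarithmic derivatives, also appears in \cite{X1}, and the closing Wronskian argument is classical \cite{BM}. In \S4 we prove an inverse theorem with essentially no loss. It is related in spirit to a theorem of Cohen \cite{Co} over $\mathbb F_2^n$, and uses correlation rounding \cite{RT}. In \S5 we show that in an algebraic equation, the multiplicative coset of one of the variables need not be specified. This is what makes our exponents exact, and it develops the path counting of Roche-Newton--Zhelezov \cite{RZ}. Theorem \ref{main} follows in \S6. In \S7 we prove an estimate for very sparse incidence graphs of the type used by Elekes \cite{El}, working one place at a time as in \cite{ZZW}. We deduce Theorem \ref{exp} in \S8.

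\textbf{Notation.} We use Vinogradov notation, with subscripts indicating dependence. Logarithms are natural. The letter $v$ runs over the places of $\Q$. The height of $y\in\Q^\times$ is $h(y)=\sum_v\log^+|y|_v=\frac12\sum_v\bigl|\log|y|_v\bigr|$. For a tuple $\vec y$ of non-zero rationals we put $h(\vec y)=\sum h(y_i)$, and $\rad(\vec y)$ is the sum of $\log p$ over the primes $p$ at which some $y_i$ is not a unit. Thus $\rad(\vec y)\le2h(\vec y)$. Tuples are multiplied coordinatewise.

\section{Properties of energies}

Let $E$ be a finite non-empty set with uniform measure $\Pb$, and let $g$ be a map from $E$ to an abelian group. For $E'\subseteq E$ and $k\in\N$, put
\[ \n{E'}_k=\bigl|\{\vec e\in (E')^{2k}: g(e_1)\cdots g(e_k)=g(e_{k+1})\cdots g(e_{2k})\}\bigr|^{1/2k}. \]
This is the $L^{2k}$ norm of $F_{E'}(\chi)=\sum_{e\in E'}\chi(g(e))$ on the dual group, so it is subadditive. By H\"older's inequality, there are at most $\prod_i\n{E_i}_k$ solutions with $e_i\in E_i$, and this remains so if each variable has its own map $g$. When $E$ is a subset of a group, $g$ is the inclusion unless stated otherwise.

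For a finite non-empty $U\subseteq\Q^\times$ and $K\ge1$, let
\[ \Sym(U,K)=\{\gamma\in\Q^\times:|U\cap\gamma U|\ge|U|/K\}. \]
This set is finite, contains $1$ and is closed under inversion.

\begin{lemma}\label{sym}
Suppose that $g:E\to(\Q^\times)^n$, and that each coordinate of $g$ takes values in a dilate of a product of $l$ sets of the form $\Sym(U,K)$ with $|U|\le K^k$. Then $\n E_k\ge K^{-2nl}|E|$.
\end{lemma}

\begin{proof}
Lift $g$ to a map into the Cartesian product of these $nl$ sets. This cannot increase $\n E_k$. If $U$ now denotes the Cartesian product of the underlying sets, then
\[ K^{-nl}|U||E|\le\sum_{e\in E}|U\cap g(e)U|=\int F_E\,|\widehat{1_U}|^2\le\n E_k|U|^{1+1/2k}, \]
since $|\widehat{1_U}|^2$ has mean $|U|$ and maximum $|U|^2$. Finally, $|U|^{1/2k}\le K^{nl}$.
\end{proof}

Call $E$ \emph{extremal} if $\n{E'}_k\le\Pb(E')^{2/3}\n E_k$ for all $E'\subseteq E$.

\begin{lemma}\label{ext}
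Let $E$ be extremal. Then $\n{E'}_k\ge\frac23\Pb(E')\n E_k$ for all $E'\subseteq E$. Moreover, if $g'$ is an independent copy of $g$ and $\phi$ is a homomorphism to $\R$, then
\[ \E|\phi(g/g')|^2\ll_k\bigl(\E|\phi(g/g')|\bigr)^2. \]
\end{lemma}

\begin{proof}
Choose $\vec e$ uniformly among the solutions counted by $\n E_k^{2k}$. For $i\ne1$, H\"older's inequality gives
\[ \Pr(e_1\in E',\,e_i\in E'')\le\Pb(E')^{2/3}\Pb(E'')^{2/3}. \]
Applying this to $E\setminus E'$ and $E$, we get $\Pr(e_1\in E')\ge1-(1-\Pb(E'))^{2/3}\ge\frac23\Pb(E')$. As $\Pr(e_1\in E')\le\n{E'}_k/\n E_k$, the first claim follows.

Let $f=|\phi(g)-\E\phi(g)|$ and $m(t)=\Pb(f>t)$. Every solution has $f(e_1)\le\sum_{i\ge2}f(e_i)$. Hence
\[ \tfrac23m(2kt)\le2k\,m(2kt)^{2/3}m(t)^{2/3},\quad\text{that is,}\quad m(2kt)\le(3k)^3m(t)^2. \]
For $t_0=2(3k)^3\E f$, Markov's inequality and induction give $(3k)^3m((2k)^it_0)\le2^{-2^i}$ for all $i\ge0$. Thus $\E f^2\ll_k(\E f)^2$, and it remains to note that $\E f\le\E|\phi(g/g')|$.
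\end{proof}

For a random $\vec y\in(\Q^\times)^n$, put $\sigma(\vec y)=\sum_{v,i}(\E\log^2|y_i|_v)^{1/2}$. If $\vec y^{(1)},\dots,\vec y^{(q)}$ are copies of $\vec y$, then
\begin{equation}\label{sig}
\E\,h(\vec y)^2\le\sigma(\vec y)^2\quad\text{and}\quad\E\rad(\vec y^{(1)},\dots,\vec y^{(q)})\le\sqrt q\,\sigma(\vec y).
\end{equation}
The first bound is Minkowski's inequality. For the second, note that the contribution of a prime $p$ is at most $\sum_i(\sum_{l\le q}\log^2|y_i^{(l)}|_p)^{1/2}$.

\section{Vojta's inequality and unit equations}

The following is the case of rational points over $\Q$ of \cite[Conjecture 2.3]{Vo}, see \cite{OAI} and the discussion in \S1.

\begin{theorem}\label{vojta}
Let $Y$ be a smooth projective variety over $\Q$, let $D$ be a reduced divisor with simple normal crossings, let $L$ be a big divisor and let $\eps>0$. Then all $P\in Y(\Q)$ outside some proper closed subset satisfy
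\[ h_{K_Y+D}(P)\le N^{(1)}(D,P)+\eps h_L(P)+O(1). \]
Here $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes modulo which $P$ meets $D$ in a fixed model.
\end{theorem}

We will repeatedly argue by contradiction, taking the ultraproduct of a sequence of counterexamples along a non-principal ultrafilter on $\N$. Let $\K$ be the ultrapower of $\Q$. Ultraproducts of sets and functions are called internal. Inside such arguments, $O(1)$ denotes a quantity bounded by a standard real, $o(1)$ is an infinitesimal, and $\st$ is the standard part. Polynomials and varieties over $\K$ are meant in the ordinary sense. An internal finite set carries its Loeb probability measure, to which ``almost surely'' refers. For internal $f\ge0$ we have $\int\st f\le\st\E f$, with equality if $\E f^2=O(1)$.

\begin{lemma}\label{forms}
Let $\vec y\in(\K^\times)^m$, and let $\Q(\vec y)$ have transcendence degree $e\ge1$. Let each of $\omega_0,\dots,\omega_r\in\Omega^e_{\Q(\vec y)/\Q}$ be a wedge product of $e$ of the forms $dy_i/y_i$. Suppose that $\omega_0\ne0$ and write $\omega_i=f_i\omega_0$. If $H$ is infinite and $h(\vec y)=O(H)$, then the projective height satisfies
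\[ h(f_0:\dots:f_r)\le\rad(\vec y)+o(H). \]
\end{lemma}

\begin{proof}
Resolve the Zariski closure of $\vec y$ over $\Q$ in $(\Pb^1)^m$. We obtain a smooth projective $Y$ on which the locus $D$ where some $y_i$ is $0$ or $\infty$ has simple normal crossings. The point $\vec y$ lifts to $P\in Y(\K)$, which lies in no proper closed subset defined over $\Q$. By \L o\'s's theorem, $P$ satisfies the inequality of Theorem \ref{vojta} for every standard $\eps$. We take $L$ to be the pullback of $\mathcal O(1,\dots,1)$, so that $h_L(P)=h(\vec y)+O(1)$. Clearly $N^{(1)}(D,P)\le\rad(\vec y)+O(1)$. The $\omega_i$ are global sections of $K_Y+D$, and so $h(f_0:\dots:f_r)\le h_{K_Y+D}(P)+O(1)$.
\end{proof}

A solution of $x_1+\dots+x_n=1$ is \emph{non-degenerate} if no non-empty subsum on the left vanishes.

\begin{Proposition}\label{unit}
For all $n,k\in\N$ there is a constant $c(n,k)$ such that every finite set $X\subseteq(\Q^\times)^n$ of non-degenerate solutions satisfies $\n X_k\le c(n,k)|X|^{2/3}$.
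\end{Proposition}

\begin{proof}
Call an internal finite set $X$ of non-degenerate solutions rich if $\n X_k|X|^{-2/3}$ is infinite, and suppose that rich sets exist. Let $V\subseteq\mathbb G_m^n$ be a variety over $\K$ of least dimension which contains a rich set $X$. By subadditivity we may take $V$ irreducible. Passing to a subset which maximises the above ratio, we may take $X$ extremal. By Lemma \ref{ext}, every internal subset of $X$ of positive measure is rich, so all proper subvarieties of $V$ are null. In particular, $V$ has dense $\K$-points and is geometrically irreducible. As $|X|$ is infinite, $e=\dim V\ge1$.

Let $H=\E h(\vec x/\vec x')$, with $\vec x,\vec x'$ independent and uniform on $X$. This is infinite, as only finitely many points have bounded height. By Lemma \ref{ext} and averaging, some $\vec c\in X$ satisfies $\sigma(\vec x/\vec c)=O(H)$. We divide $X$ and $V$ by $\vec c$. Then $\sigma(\vec x)=O(H)$, and the relation
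\begin{equation}\label{lin}
c_1x_1+\dots+c_nx_n-x_0=0,\quad\text{where } x_0=1,
\end{equation}
holds on $V$. Almost every point of $X$ has height $O(H)$, so such points are dense in $V$. In any given degree, the ideal of $V$ is cut out by vanishing at finitely many of them. Hence $V$ is defined over $F=\Q(\vec b)$, for a finite tuple $\vec b$ in $\K^\times$ with $h(\vec b)=O(H)$.

Call $f\in F(V)$ small if $h(f(\vec x))=o(H)$ almost surely. The small functions form a field $\mathcal S$. Relabel so that $x_1,\dots,x_e$ is a transcendence basis of $F(V)/F$, and let $\partial_i=x_i\,\partial/\partial x_i$ for $i\le e$.

We claim that if $f$ is a coordinate or a non-zero small function, then $\partial_if/f\in\mathcal S$. Take $q$ independent points $\vec x^{(1)},\dots,\vec x^{(q)}$ of $X$. As $F$ is countable, they almost surely form a generic point of $V^q$ over $F$. We apply Lemma \ref{forms} to the tuple formed by $\vec b$, the $\vec x^{(l)}$ and the $f(\vec x^{(l)})$. Let $\omega_0$ come from a transcendence basis of $F$ inside $\vec b$, together with the first $e$ coordinates of each $\vec x^{(l)}$. For $J\subseteq\{1,\dots,q\}$, replacing $x_i^{(l)}$ by $f(\vec x^{(l)})$ for all $l\in J$ multiplies $\omega_0$ by $\prod_{l\in J}(\partial_if/f)(\vec x^{(l)})$. These products are the coordinates of a Segre embedding, so almost surely
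\[ \sum_{l\le q}h\bigl((\partial_if/f)(\vec x^{(l)})\bigr)\le2h(\vec b)+\rad(\vec x^{(1)},\dots,\vec x^{(q)})+o(H). \]
We divide by $H$, take standard parts and integrate. By \eqref{sig},
\[ q\int\st\bigl(h((\partial_if/f)(\vec x))/H\bigr)\ll1+\sqrt q \]
uniformly in $q$, which proves the claim. By induction, $\partial^{\vec\alpha}x_i/x_i\in\mathcal S$ for all $0\le i\le n$ and all multi-indices $\vec\alpha$.

Write $i\sim l$ if $x_i/x_l\in F^\times\mathcal S^\times$. Consider an $F$-linear relation $\sum_{i\in J}a_ix_i=0$ of minimal support. The field of constants of the $\partial_i$ is $F$, so by the Wronskian criterion the matrix $(\partial^{\vec\alpha}x_i/x_i)_{\vec\alpha,\,i\in J}$ has rank $|J|-1$. Its entries lie in $\mathcal S$ and its kernel contains $(a_ix_i)_{i\in J}$. Therefore $J$ lies within one class of $\sim$. Such relations span all $\K$-linear relations among the $x_i$ on $V$, so the subsum of \eqref{lin} over each class vanishes on $V$. Evaluating at $(1,\dots,1)$ and recalling that $\vec c$ is non-degenerate, we see that there is only one class.

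Thus each $x_i$ is a constant multiple of a small function, and $h(\vec x/\vec x')=o(H)$ almost surely. Since $\E h(\vec x/\vec x')^2=O(H^2)$ by \eqref{sig}, this contradicts the definition of $H$.
\end{proof}

\section{An inverse result from additive combinatorics}

The following result does not use Theorem \ref{vojta}.

\begin{Proposition}\label{inv}
For each $j\in\N$ there is $D(j)\in\N$ with the following property. Let $N\ge D(j)$ and $1\le u\le j$ be integers. Let $A,W,W'\subseteq\Q^\times$ satisfy $|A|\le N$ and $|W|,|W'|\le N^j$, and suppose that $T\ge1$ pairs $(a,w)\in A\times W$ have $aw\in W'$. Then there are finite non-empty sets $A'\subseteq A$ and $\Pi,U\subseteq\Q^\times$, with $|U|\le N^{D(j)}$, such that
\[ A'\subseteq\Pi\cdot\Sym(U,N^{1/j})\quad\text{and}\quad\frac{|A'|^{u+1}}{|\Pi|}\ge N^{-1/j}\Bigl(\frac T{|W|}\Bigr)^u\frac T{|W'|}. \]
\end{Proposition}

In particular, suppose that $|AW|\le K|W|$, where $K\le N$ and $|AW|\le N^j$. Taking $W'=AW$ and $u=j$, we get
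\begin{equation}\label{cover}
|A'|\ge N^{-1/j}|A|\quad\text{and}\quad|\Pi|\le KN^{1/j}.
\end{equation}

We will use Hrushovski's coarse dimension, see \cite[\S2]{Hr} and \cite[\S2]{BB}. We work in the ultrapower of the structure of hereditarily finite sets. It is $\aleph_1$-saturated, and its elements include those of $\K$, internal finite sets of them, and internal maps between such sets. We name an infinite integer $N$, and the finitely many objects under discussion, by constants. For an internal finite set $X$, put $\delta(X)=\st(\log|X|/\log N)$. For a tuple $a$ and a countable parameter set $\cC$, let $\delta(a/\cC)$ be the infimum of $\delta(X)$ over $\cC$-definable $X\ni a$. We write $a'\equiv_\cC a$ for equality of types over $\cC$. Cardinality is definable here, so the following standard facts hold.
\begin{itemize}
\item $\delta(a/\cC)$ depends only on the type of $(a,\cC)$ and does not increase as $\cC$ grows. It vanishes if $a$ lies in a $\cC$-definable set of size $O(1)$.
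\item $\delta(a,b/\cC)=\delta(a/\cC)+\delta(b/\cC a)$.
\item A non-empty $\cC$-definable $X$ contains some $a$ with $\delta(a/\cC)=\delta(X)$.
\item Given $a$ and $b$, there is $a'\equiv_\cC a$ with $\delta(a'/\cC b)=\delta(a/\cC)$. We then call $a'$ independent of $b$ over $\cC$.
\end{itemize}
Thus $\delta$ obeys the usual rules for entropy. We put $I(a;b/\cC)=\delta(a/\cC)-\delta(a/\cC b)$.

\begin{proof}[Proof of Proposition \ref{inv}]
Fix $j$, and take an ultraproduct of counterexamples to larger and larger values of $D(j)$. Within this proof we write the group $\K^\times$ additively. Let
\[ \tau=\sup\bigl(u\,\delta(a/\cC,w)+\delta(a/\cC,w+a)\bigr), \]
over all $\cC$, all $a\in A$ and all $w$ with $\delta(w/\cC)<\infty$. Choosing $(a,w)$ of full dimension among the $T$ pairs, we see that $(T/|W|)^u(T/|W'|)\le N^{\tau+o(1)}$. It therefore suffices to find $A',\Pi,U$ with the stated inclusion, with $\delta(U)<\infty$, and with
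\begin{equation}\label{goal}
(u+1)\delta(A')-\delta(\Pi)>\tau-1/j.
\end{equation}
For $\vec a\in A^n$, write $\Sigma\vec a=a_1+\dots+a_n$. Revealing the $a_i$ in increasing order for the first term below, and in decreasing order for the second, we get
\begin{equation}\label{tau}
u\,\delta(\vec a/\cC,w)+\delta(\vec a/\cC,w+\Sigma\vec a)\le n\tau.
\end{equation}
Define the deficiency of $\vec a$ over $\cC$ to be $n\tau-u\,\delta(\vec a/\cC)-\delta(\vec a/\cC,\Sigma\vec a)$. If $\vec a=(\vec a',\vec a'')$, then applying \eqref{tau} to $\vec a''$ with $w=\Sigma\vec a'$ shows that the deficiency of $\vec a'$ is at most that of $\vec a$.

\emph{Step 1: long tuples of small deficiency.} Given $\eps_0>0$, choose $\cC,a,w$ such that $\beta=\delta(a/\cC,w)$ and $\lambda=\delta(a/\cC,w+a)$ satisfy $u\beta+\lambda>\tau-\eps_0$. Starting with $w_0=w$, choose $a_1,b_1,a_2,b_2,\dots$ in turn, and put $w_i=w_{i-1}+a_i-b_i$. We require that $(a_i,w_{i-1})\equiv_\cC(b_i,w_i)\equiv_\cC(a,w)$. We also take $a_i$ independent of all earlier choices over $(\cC,w_{i-1})$, and likewise $b_i$ over $(\cC,w_{i-1}+a_i)$.

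After $n$ steps, adjoin $w_0$ and $w_n$ to $\cC$. Now $\Sigma\vec a$ and $\Sigma\vec b$ determine each other, and
\[ \delta(\vec a,\vec b/\cC)\ge n(\beta+\lambda)-O(1),\qquad\delta(\vec a/\cC)\ge n\beta-O(1), \]
uniformly in $n$. Swapping the tuples if necessary, assume that $\delta(\vec a/\cC)\ge\delta(\vec b/\cC)$. As $\delta(\vec a/\cC,\Sigma\vec a)\ge\delta(\vec a/\cC\vec b)$, we obtain
\[ u\,\delta(\vec a/\cC)+\delta(\vec a/\cC,\Sigma\vec a)\ge(u-1)\delta(\vec a/\cC)+\delta(\vec a,\vec b/\cC)\ge n(u\beta+\lambda)-O(1). \]
So for all large $n$ there is an $n$-tuple with deficiency at most $\eps_0n$.

\emph{Step 2: near independence.} Fix a small $\eps>0$ and let $t=\lceil(u+2)/\eps\rceil$. Take a tuple whose length $n_0$ is divisible by $t^t$ and whose deficiency is at most $n_0t^{-t}$. Order it greedily, making each $\beta_i=\delta(a_i/\cC a_1\dots a_{i-1})$ as large as possible. Then $1\ge\beta_1\ge\dots\ge\beta_{n_0}\ge0$, so some $m=n_0t^{-r}$ with $1\le r\le t$ has $\beta_m-\beta_{tm}\le1/t$. Keep the first $n=tm$ entries and adjoin $a_1,\dots,a_m$ to $\cC$. The deficiency is now at most $(u+2)m$. Suppressing $\cC$ from now on, and writing $\Sigma=\Sigma\vec a$, we have
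\begin{equation}\label{near}
u\,\delta(\vec a)+\delta(\vec a/\Sigma)\ge n\tau-\eps n\quad\text{and}\quad\sum_i\delta(a_i)\le\delta(\vec a)+\eps n.
\end{equation}

\emph{Step 3: adding noise.} Choose new elements $w_1,\dots,w_n$ in turn, so that $(a_i,w_i)\equiv(a_i,a_1+\dots+a_{i-1})$ and $w_i$ is independent of $(\vec a,w_1,\dots,w_{i-1})$ over $a_i$. Put $\vec x=\vec w+\vec a$. Then $\delta(\vec x/\vec a)=\delta(\vec w/\vec a)=\sum\delta(w_i/a_i)$. As in \eqref{tau}, we have $\sum\delta(a_i/w_i)\ge\delta(\vec a)$ and $\sum\delta(a_i/x_i)\ge\delta(\vec a/\Sigma)$. So \eqref{near} gives
\begin{equation}\label{noise}
I(\vec a;\vec w)\le\sum_iI(a_i;w_i)\le\eps n,\qquad I(\vec a;\vec x)\le\sum_iI(a_i;x_i)\le\delta(\Sigma)+\eps n.
\end{equation}
Take $\vec b\equiv_\Sigma\vec a$ independent of $(\vec a,\vec w)$ over $\Sigma$, and put $w=\sum w_i$. Since $w+\Sigma=\sum x_i$,
\[ \delta(\vec b/w)=\delta(\Sigma/w)+\delta(\vec a/\Sigma)\ge\delta(\vec a)-\eps n,\qquad\delta(\vec b/w+\Sigma)\ge\delta(\Sigma/\vec x)+\delta(\vec a/\Sigma). \]
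Comparing \eqref{tau} for $\vec b$ with \eqref{near}, we find that $\delta(\Sigma/\vec x)\le(u+1)\eps n$. By \eqref{noise}, it follows that
\[ \delta(\vec a/\vec x,\Sigma)=\delta(\vec a/\vec x)-\delta(\Sigma/\vec x)\ge\delta(\vec a/\Sigma)-(u+2)\eps n. \]

\emph{Step 4: resampling.} Take $\vec a'\equiv_{\vec x,\Sigma}\vec a$ independent of $\vec a$ over $(\vec x,\Sigma)$. Then
\[ \delta(\vec a/\Sigma)\ge\delta(\vec a'/\vec a)\ge\delta(\vec a'/\vec a,\vec w)=\delta(\vec a/\vec x,\Sigma)\ge\delta(\vec a/\Sigma)-(u+2)\eps n. \]
In particular, $I(\vec w;\vec a'/\vec a)\le(u+2)\eps n$. Together with \eqref{near} and \eqref{noise}, this yields
\begin{gather*}
\sum_iI(w_i;a_i,a_i')\le\sum_i\delta(w_i)-\delta(\vec w/\vec a,\vec a')\le(u+3)\eps n,\\
\sum_i\bigl(u\,\delta(a_i)+\delta(a_i'/a_i)\bigr)\ge u\,\delta(\vec a)+\delta(\vec a'/\vec a)\ge n\tau-(u+3)\eps n.
\end{gather*}
The terms of the last sum are at most $u+1$. Hence there is an index $i$ with $I(w_i;a_i,a_i')\le\sqrt\eps$ for which $\beta=\delta(a_i)$ and $\lambda=\delta(a_i'/a_i)$ satisfy $u\beta+\lambda\ge\tau-O_u(\sqrt\eps)$.

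Choose a definable $U\ni w_i$ with $\delta(U)\le\delta(w_i)+\eps$. The element $w_i+a_i-a_i'=x_i-a_i'$ has the same type as $w_i$, so it lies in $U$. Therefore
\[ \delta\bigl(U\cap(U+a_i'-a_i)\bigr)\ge\delta(w_i/a_i,a_i')\ge\delta(U)-2\sqrt\eps, \]
and $a_i'-a_i\in G=\Sym(U,N^{1/j})$ if $\eps$ is small.

Finally, choose a definable $X\subseteq A$ which contains $a_i$, and hence $a_i'$, with $\delta(X)\le\beta+\eps$. Fix a rational $\lambda'\in(\lambda-\eps,\lambda)$ and let $A'=\{a\in X:|(a+G)\cap X|\ge N^{\lambda'}\}$. This definable set contains $a_i$, so $\delta(A')\ge\beta$. Random sampling gives a set $\Pi\subseteq X$ of size $O(|X|N^{-\lambda'}\log N)$ which meets $a+G$ for every $a\in A'$. Then $A'\subseteq\Pi+G$, and the left side of \eqref{goal} is at least $u\beta+\lambda-2\eps$. This proves \eqref{goal} for small $\eps$.
\end{proof}

\section{Algebraic equations over slow sets}

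Fix a function $j=j(N)$ which tends to infinity so slowly that, for large $N$,
\[ N\ge D(j)\quad\text{and}\quad c(n,jD(j))\le N^{1/j}\ \text{ for all }n\le j. \]
A set is \emph{$N$-slow} if it equals $\Sym(U,N^{1/j})$ for some $U$ with $|U|\le N^{D(j)}$, where $j=j(N)$.

In this section we work in the ultrapower, with $N$ infinite. Let $\Gamma$ be the abstract group generated by finitely many $N$-slow sets, each definable over $\cC$. Write $\K_\cC$ for the field of $\cC$-definable elements of $\K$. For $\vec y\in(\K^\times)^n$, put
\[ \Lambda(\vec y/\cC)=\{\vec m\in\Z^n:\delta(\vec y^{\vec m}/\cC)=0\},\qquad\Xi(\vec y/\cC)=\Lambda(\vec y/\cC)^\perp\subseteq\Q^n. \]
The group $\Lambda$ is saturated, so $\Lambda=\Z^n\cap\Xi^\perp$. Each $\vec\xi\in\Xi$ gives the monomial $\vec y^{\vec m}$ the weight $\vec\xi\cdot\vec m$.

We call $\vec y$ \emph{toric over $\cC$} if the following holds for each $\vec\xi\in\Xi(\vec y/\cC)$: whenever a Laurent polynomial over $\K_\cC$ vanishes at $\vec y$, so does its part of any given weight. Equivalently, for each such $\vec\xi$ there is a $\K_\cC$-derivation of $\K_\cC(\vec y)$ with $\partial y_i=\xi_iy_i$. Indeed, the first condition makes $\partial$ well defined, and the converse holds because eigenvectors of $\partial$ with distinct eigenvalues are linearly independent.

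\begin{lemma}\label{toric}
If there is $e\in\N$ with $y_i^e\in\K_\cC^\times\Gamma$ for all $i$, then $\vec y$ is toric over $\cC$.
\end{lemma}

\begin{proof}
Derivations extend to algebraic extensions, so we may take $e=1$. Split a relation into minimal vanishing subsums, and divide each of them by minus one of its terms. We obtain a non-degenerate solution of a unit equation, with entries in $\K_\cC^\times\Gamma$. It lies in a $\cC$-definable set $X$ of such solutions to which Lemma \ref{sym} applies, with $l=O(1)$, $K=N^{1/j}$ and $k=jD(j)$. By Proposition \ref{unit},
\[ N^{-o(1)}|X|\le\n X_k\le N^{o(1)}|X|^{2/3}, \]
so $\delta(X)=0$. Thus the exponents within each minimal subsum are congruent modulo $\Lambda(\vec y/\cC)$, and so they have the same weight.
\end{proof}

Lemma \ref{toric} requires us to know the cosets of all the coordinates. We now show that one of them can be spared.

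\begin{Proposition}\label{key}
Let $\vec b\in(\K^\times)^n$ satisfy $\delta(\vec b/\cC)<\infty$, and suppose that each $b_i$ is algebraic over the field generated by $\K_\cC$ and the other coordinates. Let $\pi_i\in b_i\Gamma$ be definable over $\cC b_i$, and write $\vec\pi^i=(\pi_l)_{l\ne i}$. Then for each $\eps>0$ there are an index $i$ and a countable $\cC'\supseteq\cC\vec\pi^i$ such that $\vec b$ is toric over $\cC'$ and
\[ \delta(\vec b/\cC\vec\pi^i)\le\delta(\vec b/\cC')+\eps. \]
\end{Proposition}

\begin{proof}
Call a tuple $c$ with $\delta(c/\cC)<\infty$ an anchor for $\vec b$ if $\vec b$ is algebraic over $\K_{\cC c}(\Gamma)$. For instance, $\vec b$ is one. This property depends only on the type of $(\vec b,c)$ over $\cC$. Let $\kappa$ be the infimum of $I(\vec b;c/\cC)$ over all anchors, and choose an anchor $c$ with $I(\vec b;c/\cC)<\kappa+\eps$.

Given $i$, take $\vec b'\equiv_{\cC\vec\pi^i}\vec b$ independent of $c$ over $\cC\vec\pi^i$. Then $b_l'\in b_l\Gamma$ for $l\ne i$, and $b_i'$ is algebraic over these elements and $\K_\cC$. So $c$ is an anchor for $\vec b'$, and $I(\vec\pi^i;c/\cC)=I(\vec b';c/\cC)\ge\kappa$. Writing $\cD=\cC c$, we conclude that
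\begin{equation}\label{anchor}
\delta(\vec b/\cC\vec\pi^i)\le\delta(\vec b/\cD\vec\pi^i)+\eps\qquad(1\le i\le n).
\end{equation}

Choose $\gamma_1,\dots,\gamma_r\in\Gamma$, algebraically independent over $\K_\cD$, such that $F=\K_\cD(\vec\gamma,\vec b)$ is algebraic over $\K_\cD(\vec\gamma)$. For $\vec\xi\in\Q^r$, let $\partial_{\vec\xi}$ be the $\K_\cD$-derivation of $F$ with $\partial_{\vec\xi}\gamma_l=\xi_l\gamma_l$. These derivations commute. Put $\Xi_i=\Xi(\vec\gamma/\cD\vec\pi^i)$. By Lemma \ref{toric}, the tuple $(\vec\gamma,(b_l)_{l\ne i})$ is toric over $\cD\vec\pi^i$, and its space $\Xi$ projects onto $\Xi_i$. Hence
\[ \partial_{\vec\xi}b_l/b_l\in\Q\qquad(\vec\xi\in\Xi_i,\ l\ne i). \]

We claim that for some $i$ this holds for $l=i$ as well. If not, then for each $i$ we can choose $\partial_i=\partial_{\vec\xi}$, with $\vec\xi\in\Xi_i$, such that $u_i=\partial_ib_i/b_i\notin\Q$. For $l\ne i$, we have $\partial_lu_i=\partial_i(\partial_lb_i/b_i)=0$. On the other hand, $\partial_iu_i\ne0$. To see this, view $F$ as a function field of one variable over the constants of $\partial_i$, and pick $l$ with $\xi_l\ne0$. Then $db_i/b_i=(u_i/\xi_l)\,d\gamma_l/\gamma_l$. If $u_i$ were constant, the residues at a zero of $\gamma_l$ would give $u_i\in\Q$.

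As the $b_l$ are algebraically dependent over $\K_\cD$, the matrix $(\partial_ib_l/b_l)_{i,l}$ is singular. Its diagonal entries are the $u_i$ and its other entries are rational. Applying $\partial_1\cdots\partial_n$ to its determinant gives $\prod_i\partial_iu_i=0$, a contradiction. The claim follows.

For this $i$, the map $\vec\xi\mapsto\partial_{\vec\xi}b_i/b_i$ is a rational linear form on $\Xi_i$. So there are $e\in\N$ and $\vec m\in\Z^r$ such that $z=b_i^e\vec\gamma^{\vec m}$ is killed by all $\partial_{\vec\xi}$ with $\vec\xi\in\Xi_i$. Then $z$ is algebraic over the field generated by $\K_\cD$ and the monomials in $\vec\gamma$ with exponents in $\Lambda(\vec\gamma/\cD\vec\pi^i)$. Thus $\delta(z/\cD\vec\pi^i)=0$. We take $\cC'=\cD\vec\pi^iz$ and appeal to Lemma \ref{toric} and \eqref{anchor}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $N=|A|$ is large. Start with $A_1=A\setminus\{0\}$. For as long as possible, choose a non-empty $B_i\subseteq A_i$, an $N$-slow set $G_i$ and a set $\Pi_i$ such that
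\begin{equation}\label{greedy}
B_i\subseteq\Pi_iG_i\quad\text{and}\quad|B_i|^2/|\Pi_i|\ge|A_i|^{4/3},
\end{equation}
and put $A_{i+1}=A_i\setminus B_i$. Let $C$ be the final set $A_i$ if it has more than $N^{1/2}$ elements, and let $C$ be empty otherwise. Put $B=A\setminus C$.

We first bound $M_s(C)$ when $C\ne\emptyset$. Let $r_i(w)$ be the number of ways to write $w$ as a product of $i$ elements of $C$, so that $M_i(C)=\sum_{a\in C}\sum_wr_{i-1}(w)r_i(aw)$. For $2\le i\le s$, there are dyadic level sets $W$ of $r_{i-1}$ and $W'$ of $r_i$ such that
\[ M_i(C)\ll_s(\log N)^2\,T\,\bigl(M_{i-1}(C)/|W|\bigr)^{1/2}\bigl(M_i(C)/|W'|\bigr)^{1/2}, \]
where $T$ counts the $(a,w)\in C\times W$ with $aw\in W'$. Since our process has stopped, Proposition \ref{inv} with $u=1$ and $j=j(N)$ gives $T^2\le|C|^{4/3}N^{1/j}|W||W'|$. Hence $M_i(C)\le|C|^{4/3}N^{o(1)}M_{i-1}(C)$, and so $M_s(C)\le|C|^{(4s-1)/3+o(1)}$.

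We turn to $B$, which is either contained in $\{0\}$ or has size $\gg N^{2/3}$. By H\"older's inequality, we may assume that all the $\varphi_i$ equal one polynomial $\varphi$. The two energies are then of the form $\n\cdot_s^{2s}$ with $g=\varphi$, the roots of $\varphi$ being omitted in the multiplicative case. By subadditivity, the at most $N^{1/2}+1$ elements of $B$ outside $\bigcup B_i$ are harmless, since there is more than one of them only if $B=A$.

Sort the $B_i$ into $O(\log^2N)$ classes according to the dyadic sizes of $A_i$ and $B_i$. Consider a class with $t$ members and union $B'$. Its members satisfy $|A_i|\ge|B'|/2$ and $|B_i|\le2|B'|/t$, so \eqref{greedy} gives $|\Pi_i|\ll|B'|^{2/3}t^{-2}$. It suffices to show that both energies of $B'$ are at most $|B'|^{(4s-1)/3}N^{o(1)}$, uniformly for fixed $s$ and $d$.

We pass to an ultraproduct of counterexamples, and put $\nu=\delta(B')$ and $\theta=\st(\log t/\log N)$. We must show that every solution $\vec b\in(B')^{2s}$ satisfies
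\begin{equation}\label{target}
\delta(\vec b)\le(4s-1)\nu/3.
\end{equation}
Let $\iota_l$ be the index with $b_l\in B_{\iota_l}$, and let $\pi_l$ be the least element of $\Pi_{\iota_l}\cap b_lG_{\iota_l}$. Both are definable over $b_l$, and
\begin{equation}\label{labels}
\delta(b_l)\le\nu,\qquad\delta(\iota_l)\le\theta,\qquad\delta(\iota_l,\pi_l)\le2\nu/3-\theta.
\end{equation}
We use the results of \S5 with the relevant $\iota_l$ among the parameters, and with $\Gamma$ generated by the corresponding $G_{\iota_l}$.

\emph{The additive equation.} Write it as $\sum_l\pm\varphi(b_l)=0$. Partition the indices into non-empty sets $J$ which are minimal subject to $c=\sum_{l\in J}\pm\varphi(b_l)$ having $\delta(c)=0$. To prove \eqref{target}, it is enough to show that $\vec b_J=(b_l)_{l\in J}$ satisfies
\begin{equation}\label{block}
\delta(\vec b_J)\le(2|J|-1)\nu/3.
\end{equation}
This is clear if $|J|\le2$. Otherwise, apply Proposition \ref{key} to $\vec b_J$ over $\cC=(c,(\iota_l)_{l\in J})$, obtaining $i$ and $\cC'$. For $\vec\xi\in\Xi(\vec b_J/\cC')$, the terms of positive weight give
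\[ \sum_{l\in J,\ \xi_l>0}\pm(\varphi(b_l)-\varphi(0))=0. \]
By minimality, the set $\{l:\xi_l>0\}$ is empty or equal to $J$, and the same is true for $-\vec\xi$. Fix $m\in J\setminus\{i\}$. We have shown that $\xi_m=0$ forces $\vec\xi=0$, which implies that $\delta(\vec b_J/\cC'b_m)=0$. Hence $\delta(\vec b_J/\cC\vec\pi^i)\le\delta(b_m/\cC\vec\pi^i)+\eps$, and \eqref{labels} gives
\[ \delta(\vec b_J)\le\delta\bigl(b_m,(\iota_l)_{l\in J},\vec\pi^i\bigr)+\eps\le\nu+\theta+(|J|-2)(2\nu/3-\theta)+\eps. \]
As $|J|\ge3$ and $\eps$ is arbitrary, \eqref{block} follows.

\emph{The multiplicative equation.} Call two indices $l,m$ linked if $\delta(b_l/b_m)=\delta(b_m/b_l)=0$. Let $R$ be the set of indices which are linked to some other index. Then $\delta(\vec b_R)\le|R|\nu/2$.

We claim that if $\vec b$ is toric over $\cC'$, then $\delta(b_l/\cC')=0$ for all $l\notin R$. Otherwise some integral $\vec\xi\in\Xi(\vec b/\cC')$ has $\xi_l\ne0$, and
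\[ \prod_{m\le s}\varphi(b_mz^{\xi_m})=\prod_{m>s}\varphi(b_mz^{\xi_m}) \]
identically in $z$. As $\varphi$ is not a monomial, the $l$th factor vanishes at some $z\ne0$. So does a factor $m$ on the other side, and $\xi_m\ne0$ because $\varphi(b_m)\ne0$. Then $b_l^{\xi_m}b_m^{-\xi_l}$ is a monomial in two roots of $\varphi$. Hence $l$ and $m$ are linked, which proves the claim.

If $R\ne\emptyset$, then $|R|\ge2$. We let $\cC'$ consist of all the $\iota_l$ and $\pi_l$, and use Lemma \ref{toric} to get
\[ \delta(\vec b)\le|R|\nu/2+(2s-|R|)\cdot2\nu/3\le(4s-1)\nu/3. \]
If $R=\emptyset$, then Proposition \ref{key} gives $\delta(\vec b)\le\theta+(2s-1)(2\nu/3-\theta)+\eps$ for every $\eps>0$. In both cases \eqref{target} holds, and the proof is complete.

\section{An incidence estimate}

Let $\varphi\in\Q[x]$ satisfy $1\le\deg\varphi\le d$, and let $E$ be a finite set of triples $(x,g,w)\in\Q^\times\times\Q^\times\times\Q$. We regard each triple as an edge of a bipartite graph, joining the \emph{point} $(xg,w)$ to the \emph{curve} $(g,w+\varphi(x))$. Let $V(E)$ be the set of endpoints of the edges, and form $\n E_k$ using the coordinate $g\in\Q^\times$.

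\begin{Proposition}\label{inc}
For all $k\in\N$ and $0<\eps\le1$, we have $\n E_k^3\ll_{d,k,\eps}|E|^2|V(E)|^{1+\eps}$.
\end{Proposition}

Suppose that this fails. In an ultraproduct, we obtain $\varphi$ and $E$ such that the ratio of the two sides is infinite. We may assume that $E$ maximises this ratio among its subsets. With $V=V(E)$, this means that
\begin{equation}\label{max}
\n{E'}_k\le\Pb(E')^{2/3}\bigl(|V(E')|/|V|\bigr)^{(1+\eps)/3}\n E_k\qquad(E'\subseteq E).
\end{equation}
So $E$ is extremal, and Lemma \ref{ext} gives
\begin{equation}\label{sse}
\Pb(E')\le4\bigl(|V(E')|/|V|\bigr)^{1+\eps}.
\end{equation}
Since $\n E_k\le|E|$, the ratio $|E|/|V|$ is infinite. Hence both ends of almost every edge have infinite degree.

A random \emph{concurrent pair} consists of a uniform edge and a uniform edge with the same point. A random \emph{collinear pair} is defined likewise, using the curve. In both cases each of the two edges is uniformly distributed. Edges with the same point have distinct values of $g$, and edges with the same curve have distinct values of $x$.

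Let $\nu_v=\E\bigl|\log|g/g'|_v\bigr|$ for two independent edges, and let $H=\sum_v\nu_v$. Each value of $g$ has infinitesimal probability, so $H$ is infinite. Call $v$ \emph{good} if $\nu_v\ge\sqrt H$, or if $v$ is a prime greater than $d$ with $\nu_v>0$. The remaining places contribute $o(H)$ to $H$.

\begin{lemma}\label{local}
There is a standard $c\in(0,1)$ such that, for every good $v$, a concurrent pair satisfies $|g_1/g_2-1|_v\le\exp(-c\nu_v)$ with probability at least $c$.
\end{lemma}

\begin{proof}
Otherwise, by overspill, the statement fails for some good $v$ and some infinitesimal $c$. Extend $v$ internally to the ultrapower of $\overline\Q$, and put $[y]=|y|_v^{1/\nu_v}$. Write $X\lesssim Y$ for $X\le(1+o(1))Y$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. As $v$ is good, $[y+y']\lesssim\max([y],[y'])$, and $[i]\approx1$ for $1\le i\le d$. Our assumption says that almost every concurrent pair satisfies $[x_2/x_1-1]\gtrsim1$.

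\emph{Step 1: no cancellation.} Suppose that a polynomial $f(t)=\sum_{i\le d}f_it^i$ is assigned internally to each point. We claim that almost every edge satisfies
\begin{equation}\label{gauss}
[f(x)]\gtrsim\max_i[f_ix^i].
\end{equation}
Select a root $y$ at each point where $f$ is non-constant. Suppose that $[x-y]\le\theta[x]$ with positive probability, for some standard $\theta<1$. By the Cauchy--Schwarz inequality, this then holds with positive probability for both edges of a concurrent pair, contrary to our assumption. So $[x-y]\approx\max([x],[y])$ almost surely for each root $y$, and \eqref{gauss} follows on factorising $f$.

Write $\varphi(t)=\sum\alpha_it^i$ and $m(x)=\max_{i\ge1}[\alpha_ix^i]$. By \eqref{gauss}, we have $[x\varphi'(x)]\gtrsim m(x)$ almost surely. We also have, for every $y$,
\begin{equation}\label{lip}
[\varphi(y)-\varphi(x)]\lesssim m(x)[y/x-1]\quad\text{if }[y/x-1]\lesssim1.
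\end{equation}

\emph{Step 2: bounded nets.} Let $\mu$ be the following probability measure on points: choose a uniform element of $V$ and, if it is a curve, move to a uniform neighbour. Fix a standard $n$ and one of the two coordinates of a point. There is a set $Z$ of at most $n$ values which meets every $v$-adic ball in which this coordinate lies with $\mu$-probability more than $1/n$. For the real place we take quantiles, and otherwise one value from each minimal such ball. The complement of $Z$ splits into cells of measure at most $1/n$, namely its connected components or its maximal balls. Two values lie in the same cell if their distance is less than the distance of one of them from $Z$.

Put each point in the cell of its coordinate, if there is one, and each curve independently in the cell of a uniform neighbour. If $s_i$ is the proportion of $V$ in the $i$th cell, then $\E\sum s_i^2\le1/n+1/|V|$. By \eqref{sse} and concavity, the two points of a collinear pair share a cell with probability at most
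\[ 4\,\E\sum_is_i^{1+\eps}\le4(1/n+1/|V|)^\eps. \]
Taking unions, we obtain increasing sequences of sets $Z_n\ni0$ and $W_n$, each of standard finite size, for the two coordinates. For a point $(z,w)$, put
\[ r_n=\min_{\zeta\in Z_n}[\zeta/z-1]\le1\quad\text{and}\quad\rho_n=\min_{\omega\in W_n}[\omega-w]. \]
Then almost every collinear pair $(x,g,w),(x',g,w')$ satisfies
\begin{equation}\label{net}
r_n\le[x'/x-1]\quad\text{and}\quad\rho_n\le[w'-w]\qquad\text{for all large }n,
\end{equation}
where $r_n,\rho_n$ refer to the point $(xg,w)$. Note that $w'-w=\varphi(x)-\varphi(x')$, which is almost surely non-zero.

\emph{Step 3: comparing the nets.} We show that for almost every edge and every $n$, there is $n'$ with
\begin{equation}\label{comp}
\rho_{n'}\lesssim m(x)r_n\quad\text{and}\quad m(x)r_{n'}\lesssim\rho_n.
\end{equation}
Suppose that a number $y$ is assigned internally to each curve. Rank the edges of the curve by $|x-y|_v$. We see that for almost every edge, a non-infinitesimal proportion of the edges on its curve have $|x'-y|_v\le|x-y|_v$. So for almost every edge we can find a partner which satisfies both \eqref{net} and $[x'-x]\lesssim[x-y]$. We use this for countably many assignments.

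Taking $y=\zeta/g$, where $\zeta\in Z_n$ attains $r_n$, we get the first bound from \eqref{lip}. For the second, let $\omega\in W_n$ attain $\rho_n$. The polynomial $f(t)=\varphi(t)-\varphi(x)-w+\omega$ depends only on $\omega$ and the curve, and $[f(x)]=\rho_n$. The partial fraction expansion of $f'/f$ shows that $f$ has a root $y$ with $[x-y]\lesssim\rho_n/[\varphi'(x)]$. Hence $r_{n'}\lesssim\rho_n/[x\varphi'(x)]\lesssim\rho_n/m(x)$ for some $n'$.

\emph{Step 4: the nets stabilise.} We claim that almost every collinear pair satisfies $\rho_n\gtrsim[w'-w]$ for all $n$. Otherwise, by \eqref{comp}, there are $n$ and a standard $\theta<1$ such that, with positive probability, both $\rho_n$ and $m(x)r_n$ are at most $\theta[w'-w]$. Let $\zeta$ and $\omega$ attain $r_n$ and $\rho_n$, put $z'=x'g$, and consider
\[ f(t)=\varphi(\zeta t/z')-\varphi(t)+\omega-w'. \]
This is one of $O(1)$ polynomials attached to the point $(z',w')$. We have
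\[ f(x')=\varphi(\zeta/g)-\varphi(x)+\omega-w, \]
so $[f(x')]\lesssim\theta[w'-w]$ by \eqref{lip}. But $[f(0)]=[\omega-w']\approx[w'-w]$, which contradicts \eqref{gauss} for the second edge.

By this claim and \eqref{net}, the sequence $\rho_n$ is almost surely non-zero and eventually constant up to $\approx$. Now \eqref{comp} gives $m(x)\approx\rho_n/r_n$ for all large $n$, and the right side depends only on the point. So almost every concurrent pair has $m(x_1)\approx m(x_2)$. As $m(x)/[x]$ is non-decreasing in $[x]$, it follows that $[x_1]\approx[x_2]$, and hence $[g_1]\approx[g_2]$.

\emph{Step 5: a cut.} By Lemma \ref{ext}, $\log[g]$ has bounded variance, while $\E|\log[g/g']|=1$. So the standard part of $\log[g]-\E\log[g]$ is not almost surely constant. Choose a threshold which is not an atom of it and is exceeded with probability $a\in(0,1)$. Let $S\subseteq V$ consist of the curves above this threshold and the points most of whose edges are above it. By Step 4, almost every edge lies within $S$ or within $V\setminus S$, according as it is above or below the threshold. With $b=\st(|S|/|V|)$, subadditivity and \eqref{max} give
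\[ 1\le a^{2/3}b^{(1+\eps)/3}+(1-a)^{2/3}(1-b)^{(1+\eps)/3}. \]
This is false if $b\in\{0,1\}$. Otherwise H\"older's inequality bounds the right side by $(b^{1+\eps}+(1-b)^{1+\eps})^{1/3}<1$, and we again have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inc}]
Let $y_1,\dots,y_q$ be the ratios $g_1/g_2$ of $q$ independent concurrent pairs. Each of their values has infinitesimal probability, so they are almost surely algebraically independent over $\Q$. Also $\sigma(y_i)=O(H)$ by Lemma \ref{ext}. Put $\lambda_v(y)=\log^+|1-y|_v^{-1}$, so that $\sum_v\lambda_v(y)=h(y/(y-1))+O(1)$.

We apply Lemma \ref{forms} to $(y_i,1-y_i)_{i\le q}$, with the $2^q$ forms which involve one of $y_i$ and $1-y_i$ for each $i$. Almost surely,
\[ \sum_{i\le q}\sum_v\lambda_v(y_i)\le\rad(y_1,\dots,y_q)+\sum_v\max_i\lambda_v(y_i)+o(H). \]
Since $\max_i\lambda_v(y_i)\le\nu_v+\sum_i\max(\lambda_v(y_i)-\nu_v,0)$, we deduce that
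\[ \sum_{i\le q}\sum_v\min(\lambda_v(y_i),\nu_v)\le\rad(y_1,\dots,y_q)+H+o(H). \]
We divide by $H$ and integrate. By Lemma \ref{local} and \eqref{sig}, we get $c^2q\ll\sqrt q+1$ uniformly in $q$. This is false for large $q$.
\end{proof}

\section{Proof of Theorem \ref{exp}}

We may delete $0$ and the roots of the $\varphi_i$ from $A$. Let $N=|A|$ be large, and suppose that the left side of \eqref{exp1} or \eqref{exp2} is at most $N^{s(1-\lambda)}$, where $\lambda>0$ is fixed. Then one of the sets $W=A^{(i)}$, with $0\le i<s$, satisfies
\begin{equation}\label{mult}
|AW|\le N^{1-\lambda}|W|.
\end{equation}

We begin with \eqref{exp2}. In the same way, there are $\varphi=\varphi_i$ and a set $W'$ with $|W'|\le N^{s-1}$ and $|\varphi(A)W'|\le N^{1-\lambda}|W'|$. We apply \eqref{cover} with $j=j(N)$, first to $A$ and then to the image under $\varphi$ of the resulting subset. This gives $A''\subseteq A$ of size $N^{1-o(1)}$ such that each of $A''$ and $\varphi(A'')$ is covered by $N^{1-\lambda+o(1)}$ dilates of an $N$-slow set.

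In an ultraproduct of such examples, take $a\in A''$ with $\delta(a)=1$. Apply Proposition \ref{key} to $\vec b=(a,\varphi(a))$ with $\eps=\lambda/2$, where $\pi_1$ and $\pi_2$ specify the dilates. An integral $\vec\xi\in\Xi(\vec b/\cC')$ satisfies $\varphi(az^{\xi_1})=\varphi(a)z^{\xi_2}$ identically in $z$. As $\varphi$ is not a monomial, this forces $\vec\xi=0$. So $\delta(\vec b/\cC')=0$, and $\delta(a)\le\delta(\vec\pi^i)+\lambda/2\le1-\lambda/2$. This contradiction proves \eqref{exp2}.

For \eqref{exp1}, there are $\varphi=\varphi_i$ and a set $S$ with $|S|\le N^{s-1}$ and $|S+\varphi(A)|\le N^{1-\lambda}|S|$. Fix an integer $j>\max(s,13/\lambda)$, and put
\[ \eta=1/j,\qquad L=D(j)+s+2,\qquad l=jL+1,\qquad j'=2jl. \]
By \eqref{cover} and \eqref{mult}, there is a subset $A'\subseteq\Pi\cdot\Sym(U,N^\eta)$ of $A$ with $|A'|\ge N^{1-\eta}$, $|\Pi|\le N^{1-\lambda+\eta}$ and $|U|\le N^{D(j)}$. For $x\in A'$, write $x=\pi(x)\gamma(x)$ accordingly.

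We next place many of the $\gamma(x)$ in a much slower set. Choose $Y\subseteq\gamma(A')$ over which the fibres of $\gamma$ have equal size up to a factor $2$ and cover $\gg|A'|/\log N$ elements. Apply Proposition \ref{inv} to $Y,U,U$, with $j'$ in place of $j$ and with $u=1$. Here $T\ge N^{-\eta}|Y||U|$. So at least $N^{-3\eta}|Y|$ elements of $Y$ lie in one dilate of a set $G=\Sym(U',N^{1/j'})$ with $|U'|\le N^{D(j')}$. The set $A''$ of those $x$ with $\gamma(x)$ in this dilate has $|A''|\ge N^{1-5\eta}$.

Consider the triples $(x,g,w)\in A''\times U\times S$ with $g\gamma(x)\in U$. We regard them as edges from $(\pi(x),xg,w)$ to $(g,w+\varphi(x))$. There are at least $N^{1-6\eta}|U||S|$ edges, and the number of vertices is at most
\[ |\Pi||U||S|+|U||S+\varphi(A)|\le2N^{1-\lambda+\eta}|U||S|\le N^L. \]
Pass to a subgraph of minimum degree at least $N^{\lambda-8\eta}$, and let $\mathcal B_r$ be the ball of radius $r$ about one of its curves. Some $r\le jL$ satisfies $|\mathcal B_{r+1}|\le N^\eta|\mathcal B_r|$. Let $E$ be the set of edges of the subgraph which meet $\mathcal B_r$. Forgetting $\pi(x)$ can only merge vertices, so in the notation of \S7,
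\begin{equation}\label{dense}
|E|\ge\tfrac12N^{\lambda-9\eta}|V(E)|.
\end{equation}

Two edges at the same vertex $(\pi(x),xg,w)$ have $g'/g=\gamma(x)/\gamma(x')\in G^{(2)}$. Hence all the values of $g$ on $E$ lie in one dilate of $G^{(l)}$. By Lemma \ref{sym} with $k=j'D(j')$, we have $\n E_k\ge N^{-\eta}|E|$. Proposition \ref{inc} with $\eps=\eta/L$ now gives $|E|\ll_{s,d,\lambda}N^{4\eta}|V(E)|$. Since $\lambda>13\eta$, this contradicts \eqref{dense} for large $N$, and \eqref{exp1} follows.

\begin{thebibliography}{99}

\bibitem{BW} A. Balog, T. D. Wooley, \emph{A low-energy decomposition theorem}, Q. J. Math. \textbf{68} (2017), 207--226.

\bibitem{BB} M. Bays, E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 627--681.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

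\bibitem{BC} J. Bourgain, M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. \textbf{17} (2004), 473--497.

\bibitem{BM} W. D. Brownawell, D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{Ch} M.-C. Chang, \emph{The Erd\H{o}s--Szemer\'edi problem on sum set and product set}, Ann. of Math. \textbf{157} (2003), 939--957.

\bibitem{Co} A. Cohen, \emph{Moderate-doubling sets in $\mathbb F_2^n$ intersect subspaces}, preprint, 2025.

\bibitem{El} G. Elekes, \emph{On the number of sums and products}, Acta Arith. \textbf{81} (1997), 365--367.

\bibitem{ES} P. Erd\H{o}s, E. Szemer\'edi, \emph{On sums and products of integers}, Studies in pure mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{HRZ} B. Hanson, O. Roche-Newton, D. Zhelezov, \emph{On iterated product sets with shifts II}, arXiv:1806.01697.

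\bibitem{HMS} J. Harrison, A. Mudgal, H. Schmidt, \emph{Uniform sum-product phenomenon for algebraic groups and Bremner's conjecture}, arXiv:2603.06483.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. \textbf{52} (1974), 159--186.

\bibitem{Hr} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. \textbf{54} (2013), 463--495.

\bibitem{Mu} A. Mudgal, \emph{Unbounded expansion of polynomials and products}, arXiv:2303.15910.

\bibitem{OAI} OpenAI, proof and Lean formalisation of Vojta's truncated height inequality, 2026; declaration \texttt{OAI.NumberTheory.Vojta.truncated\_height\_inequality}, as quoted in \cite{X3}.

\bibitem{PZ} D. P\'alv\"olgyi, D. Zhelezov, \emph{Query complexity and the polynomial Freiman--Ruzsa conjecture}, Adv. Math. \textbf{392} (2021), 108043.

\bibitem{RT} P. Raghavendra, N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.

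\bibitem{RSW} O. Roche-Newton, C. Schildkraut, A. Warren, \emph{More sum-product type counterexamples: products with shifts and $AA+A$}, arXiv:2606.24583.

\bibitem{RZ} O. Roche-Newton, D. Zhelezov, \emph{A bound on the multiplicative energy of a sum set and extremal sum-product problems}, arXiv:1410.1156.

\bibitem{Vo} P. Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices (1998), no. 21, 1103--1116.

\bibitem{ZZW} K. Zhang, Y. Zeng, Y. Wang, \emph{Near-quadratic sum-product estimates in fixed number fields}, arXiv:2610.36930.

\bibitem{X1} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, arXiv:2612.21341.

\bibitem{X2} \emph{Counting elliptic curves over $\Q$ by conductor}, arXiv:2612.24983.

\bibitem{X3} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\end{thebibliography}

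\end{document}
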